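\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=16.2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wi}{\widetilde}
\newcommand{\db}{\overline{\partial}}
\newcommand{\om}{\omega}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Bergman kernels of quotients by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ioos, Lu, Ma and Marinescu
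which expresses the Bergman kernel of a quotient $\wi{X}/\Gamma$ of a
Hermitian manifold with bounded geometry as a Poincar\'e series.
H\"ormander's $L^2$ estimate puts the holomorphic sections of
exponential decay on $\wi{X}$ in duality with those of exponential
growth, and this duality gives both the convergence of the series and
its sum. The proof uses no heat kernel and no prior estimate of the
Bergman kernel, and the quotient may have infinite volume.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $(\wi{X},\wi{J},g^{T\wi{X}})$ be a connected Hermitian manifold of
complex dimension $n$, with distance $d$ and fundamental form
$\Theta=g^{T\wi{X}}(\wi{J}\cdot,\cdot)$. Let $\wi{L}$ and $\wi{E}$ be
holomorphic Hermitian vector bundles on $\wi{X}$, where $\wi{L}$ has
rank one and Chern curvature
\begin{equation}\label{pos}
\sqrt{-1}R^{\wi{L}}\geq\varepsilon\,\Theta
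\quad\text{for some }\varepsilon>0\,.
\end{equation}
Call a discrete group $\Gamma$ \emph{admissible} if it comes with an
effective and properly discontinuous action on $\wi{X}$ by holomorphic
isometries, and with holomorphic unitary lifts of this action to
$\wi{L}$ and $\wi{E}$. Such a group defines an orbifold
$\pi:\wi{X}\to X:=\wi{X}/\Gamma$ carrying orbifold bundles $L$ and $E$.
For $p\in\N^*$, write $\wi{P}_p(\cdot,\cdot)$ and $P_p(\cdot,\cdot)$
for the \emph{Bergman kernels} of the spaces
$H^0_{(2)}(\wi{X},\wi{L}^p\otimes\wi{E})$ and
$H^0_{(2)}(X,L^p\otimes E)$ of square integrable holomorphic sections.
The purpose of this paper is to prove the following result.

\begin{theorem}\label{main}
Let $\wi{X}$, $\wi{L}$, $\wi{E}$ satisfy \eqref{pos} and have bounded
geometry \textup{(}Definition \ref{bg}\textup{)}. There is
$p_0\in\N^*$ such that for every $p\geq p_0$, every admissible group
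$\Gamma$ and all $x,y\in\wi{X}$,
\begin{equation}\label{formula}
P_p(\pi(x),\pi(y))=\sum_{g\in\Gamma}(g^{-1},1).\wi{P}_p(g.x,y)\,,
\end{equation}
where $(g^{-1},1)$ is the action of $g^{-1}$ on the first factor.
The series converges absolutely, and uniformly when one variable stays
in a compact set $K\subset\wi{X}$, in the following sense: there is
$C=C(p,\Gamma,K)$ such that
\begin{equation}\label{tail}
\sum_{g\in\Gamma,\ d(g.x,y)\geq R}\big|\wi{P}_p(g.x,y)\big|
\leq C\,e^{-R}
\end{equation}
for all $R\geq0$ and all $(x,y)\in(K\times\wi{X})\cup(\wi{X}\times K)$.
\end{theorem}

When $X$ has finite volume, this is the theorem of Ioos, Lu, Ma and
Marinescu \cite[Theorem 2.2]{ILMM}, whose K\"ahler case with $\wi{E}$
trivial is \cite[Theorem 0.1]{ILMM}. The estimate \eqref{tail} spells
out the uniform convergence stated there (see Remark \ref{unif}). Their
proof first establishes the analogue of \eqref{formula} for heat
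kernels, with a separate argument in orbifold charts, and then lets the
time tend to infinity. It relies on spectral gaps on $\wi{X}$ and on
$X$, and on the Gaussian heat kernel bounds and the exponential decay
of $\wi{P}_p$ obtained by Ma and Marinescu \cite{MM15}.

For $X$ smooth and compact, \eqref{formula} was proved with heat
kernels in \cite[Theorem 2]{MM15}, and in the K\"ahler case by Lu and
Zelditch \cite{LZ16}, who combine exponential decay with local
approximate Bergman kernels. Kordyukov, Ma and Marinescu \cite{KMM19}
obtained a version for generalized Bergman kernels from weighted
resolvent estimates. For complex hyperbolic manifolds, where $\wi{P}_p$
is explicit, Sun \cite{Sun25} allows infinite volume. On bounded
symmetric domains there is a classical proof by unfolding, due to
Selberg, Godement and Earle, see \cite{Ear69} and
\cite[Chap.\,7]{Kol95}. It requires two facts: that $\wi{P}_p$ decays,
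and that it reproduces the lifts of holomorphic sections on $X$, which
in general are not square integrable on $\wi{X}$.

We follow this classical route, and our contribution is to get both
facts from one short argument. Take a smooth function $\varphi$ growing
linearly at infinity, and let $H_\pm$ be the space of holomorphic
sections $s$ with $e^{\pm\varphi}s\in L^2$. By H\"ormander's estimate,
the subspaces $e^{\varphi}H_+$ and $e^{-\varphi}H_-$ of $L^2$ are close
to each other for large $p$, so that $H_+$ is the dual of $H_-$.
Evaluation at a point is a bounded linear form on $H_-$, and the
element of $H_+$ which represents it can only be the Bergman kernel.
Hence the Bergman kernel decays and reproduces all of $H_-$. Besides
H\"ormander's estimate, we only use Bishop's volume bound and basic
local properties of bounded geometry. No differential operator is
studied on $X$, so its singular points and its ends need no separate
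treatment.

The idea of controlling a Bergman projection by changing the weight in
H\"ormander's estimate is well known, see Delin \cite{Del98},
Berndtsson and Charpentier \cite{BC00} and Lindholm \cite{Lin01}. So is
the link between weighted bounds for this projection and duality of
Bergman spaces, see for example \cite{PR14}.

Section \ref{setting} collects the classical tools.
Section \ref{weighted} proves the duality, and does not involve
$\Gamma$. Section \ref{covering} deduces Theorem \ref{main}.

\section{Setting}\label{setting}

Put $F=\wi{L}^p\otimes\wi{E}$. We write $B(x,r)$ for the geodesic balls
of $\wi{X}$, $dv$ for its Riemannian volume form,
$\langle\cdot,\cdot\rangle$ and $|\cdot|$ for pointwise products and
norms, and $\norm{\cdot}$ for the $L^2$ norm on $\wi{X}$. The Bergman
kernel $\wi{P}_p(x,y)\in F_x\otimes F_y^*$ is characterized as follows:
for $\xi\in F_y$, the section $k=\wi{P}_p(\cdot,y)\xi$ is the only
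element of $H^0_{(2)}(\wi{X},F)$ such that
\begin{equation}\label{rep}
\int_{\wi{X}}\langle s,k\rangle\,dv=\langle s(y),\xi\rangle
\end{equation}
for all $s\in H^0_{(2)}(\wi{X},F)$. The kernel $P_p$ is characterized
in the same way on $X$.

\begin{definition}\label{bg}
The data $\wi{X}$, $\wi{L}$, $\wi{E}$ have \emph{bounded geometry} if
$g^{T\wi{X}}$ is complete, its injectivity radius is positive, and the
Riemann curvature tensor, $\wi{J}$, $R^{\wi{L}}$ and $R^{\wi{E}}$ are
bounded, as is each of their covariant derivatives.
\end{definition}

From now on we assume bounded geometry and \eqref{pos}. We use three
classical facts.

First, there is $r_0\in(0,1)$, less than the injectivity radius, with
the following property \cite{Eic91}. In normal coordinates and radially
parallel unitary frames on $B(x,r_0)$, the metric, its inverse,
$\wi{J}$ and the connection forms of $\wi{L}$ and $\wi{E}$ are bounded
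in every $C^m$ norm, uniformly in $x$. In particular the volumes of
$B(x,r_0/2)$ and $B(x,r_0)$ lie between two positive constants. Moreover,
the interior estimate for the elliptic operator $\db^*\db$ in these
charts gives, for each $p$, a constant $C_p$ such that
\begin{equation}\label{mean}
|s(x)|^2\leq C_p\int_{B(x,r_0)}|s|^2\,dv
\end{equation}
for all $x\in\wi{X}$ and all holomorphic sections $s$ of $F$. The
dependence of $C_p$ on $p$ is irrelevant for us, and its value may
change from line to line.

Second, the Ricci curvature is bounded below, so Bishop's inequality
\cite[\S\,7.1]{Pet16} gives $C,\kappa>0$ with
$\Vol B(x,r)\leq Ce^{\kappa r}$ for all $x$ and $r$. We fix $b>\kappa$.
Summing over annuli of width one, we get
\begin{equation}\label{bishop}
I:=\sup_{x\in\wi{X}}\int_{\wi{X}}e^{-b\,d(x,z)}\,dv(z)<+\infty\,.
\end{equation}

The third fact is the $L^2$ estimate of H\"ormander and
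Andreotti--Vesentini.

\begin{theorem}[{see \cite[Th\'eor\`eme 4.1]{Dem82}}]\label{horm}
Let $(M,\om)$ be a complete K\"ahler manifold of dimension $n$, and let
$G$ be a holomorphic Hermitian vector bundle on $M$ with
$\sqrt{-1}R^G\geq\lambda\,\om\otimes\Id_G$ in the sense of Nakano, for
a constant $\lambda>0$. For every $\db$-closed square integrable
$(n,1)$-form $f$ with values in $G$, there is an $(n,0)$-form $w$ with
values in $G$ such that $\db w=f$ and
$\int_M|w|_\om^2\,\om^n\leq\lambda^{-1}\int_M|f|^2_\om\,\om^n$.
\end{theorem}

Although $\Theta$ need not be K\"ahler, Theorem \ref{horm} applies to
sections of $F$ in the usual way.

\begin{lemma}\label{approx}
Let $\psi:\wi{X}\to\R$ be smooth, with $\partial\db\psi$ bounded. There
is $A>0$ such that for every $p\geq A$ and every smooth section $u$ of
$F$ with $e^\psi\,\db u\in L^2$, some holomorphic section $t$ of $F$
satisfies
\begin{equation}\label{approxeq}
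\norm{e^{\psi}(u-t)}^2\leq\frac{A}{p}\,\norm{e^{\psi}\,\db u}^2\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pos}, $\om:=\sqrt{-1}R^{\wi{L}}$ is a complete K\"ahler form.
Let $K_{\wi{X}}$ be the canonical bundle, with the metric induced by
$\Theta$. Its curvature is bounded, by bounded geometry. Give
$G=F\otimes K_{\wi{X}}^*$ the product metric multiplied by $e^{2\psi}$.
Then
\[
R^G=pR^{\wi{L}}+R^{\wi{E}}-R^{K_{\wi{X}}}-2\,\partial\db\psi\,.
\]
The last three terms are bounded with respect to
$\Theta\leq\om/\varepsilon$, so Theorem \ref{horm} applies with
$\lambda=p/2$ for $p$ large.

View $F$-valued $(0,q)$-forms as $G$-valued $(n,q)$-forms. Passing from
$\Theta$ to $\om\geq\varepsilon\Theta$ does not change the $L^2$ norm of
an $(n,0)$-form, and multiplies the squared $L^2$ norm of an
$(n,1)$-form by at most $1/\varepsilon$. We thus get a section $w$ of
$F$ with $\db w=\db u$ and
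$\norm{e^\psi w}^2\leq\frac{2}{\varepsilon p}\norm{e^\psi\,\db u}^2$.
Take $t=u-w$.
\end{proof}

\section{Weighted Bergman spaces}\label{weighted}

Fix a point $o\in\wi{X}$ and set $a=b+1$. Our weight is a smoothed
distance function, as in \cite[Proposition 4.1]{Kor91}.

\begin{lemma}\label{weight}
There is a smooth function $\varphi:\wi{X}\to\R$ such that
$\varphi-a\,d(o,\cdot)$, $d\varphi$ and $\partial\db\varphi$ are
bounded.
\end{lemma}

\begin{proof}
Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,r_0/2]$ and
to $0$ on $[r_0,+\infty)$, and put
\[
\rho(x)=\int_{\wi{X}}\chi(d(x,z))\,e^{-a\,d(o,z)}\,dv(z)\,.
\]
Only the points $z\in B(x,r_0)$ contribute, and for them
$|d(o,z)-d(o,x)|\leq1$. Hence $\rho\,e^{a\,d(o,\cdot)}$ lies between
two positive constants. In normal coordinates $Z$ at $z$, the function
$\chi(d(\cdot,z))$ is $\chi(|Z|)$, so its gradient and Hessian are
bounded uniformly in $z$. Differentiating under the integral gives
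$|d\rho|+|\nabla d\rho|\leq C\rho$. Therefore $\varphi=-\log\rho$ has
bounded gradient and Hessian, and
$2\sqrt{-1}\,\partial\db\varphi=-d(d\varphi\circ\wi{J})$ is bounded too.
\end{proof}

Let $H_\pm$ be the space of holomorphic sections $s$ of $F$ such that
$\norm{s}_\pm:=\norm{e^{\pm\varphi}s}$ is finite. As $d\varphi$ is
bounded, \eqref{mean} gives
\begin{equation}\label{eval}
|s(x)|\leq C_p\,e^{\mp\varphi(x)}\norm{s}_\pm
\quad\text{for all }s\in H_\pm,\ x\in\wi{X}\,.
\end{equation}
In particular $H_+$ and $H_-$ are Hilbert spaces. As $\varphi$ is
bounded below,
\begin{equation}\label{incl}
H_+\subset H^0_{(2)}(\wi{X},F)\subset H_-\,.
\end{equation}
The next proposition is the main step of the paper.

\begin{proposition}\label{dual}
There is $p_0\in\N^*$ such that for $p\geq p_0$, every bounded linear
form $\ell$ on $H_-$ can be written
$\ell(s)=\int_{\wi{X}}\langle s,k\rangle\,dv$ with $k\in H_+$ and
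$\norm{k}_+\leq2\norm{\ell}$.
\end{proposition}

\begin{proof}
Consider the closed subspaces $V_\pm=e^{\pm\varphi}H_\pm$ of
$L^2(\wi{X},F)$. Given $v=e^{\pm\varphi}s\in V_\pm$, put
$u=e^{\pm2\varphi}s$. Then
\[
e^{\mp\varphi}u=v\qquad\text{and}\qquad
e^{\mp\varphi}\,\db u=\pm2\,\db\varphi\otimes v\,.
\]
Lemma \ref{approx} with $\psi=\mp\varphi$ gives a holomorphic section
$t$ with
\[
\norm{v-e^{\mp\varphi}t}^2
\leq\frac{4A}{p}\,\sup|\db\varphi|^2\,\norm{v}^2\,,
\]
and in particular $e^{\mp\varphi}t\in V_\mp$. Since $A$ and $\varphi$
do not depend on $p$, there is $p_0$ such that for $p\geq p_0$,
\begin{equation}\label{close}
\dist(v,V_\mp)\leq\tfrac12\norm{v}\quad\text{for all }v\in V_\pm\,.
\end{equation}

Let $T:V_+\to V_-$ be the orthogonal projection. Its adjoint $T^*$ is
the orthogonal projection $V_-\to V_+$. By \eqref{close}, both $T$ and
$T^*$ are bounded below by $1/2$. Hence $T$ is injective with closed
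and dense range, so it is invertible, and $\norm{T^{-1}}\leq2$.

By the Riesz theorem, there is $v\in V_-$ with $\norm{v}=\norm{\ell}$
and $\ell(s)=\int_{\wi{X}}\langle e^{-\varphi}s,v\rangle\,dv$ for all
$s\in H_-$. As $T^{-1}v-v$ is orthogonal to $V_-$, we may replace $v$
by $T^{-1}v$ in this integral. So $k=e^{-\varphi}\,T^{-1}v$ has the
required properties.
\end{proof}

\begin{proposition}\label{kernel}
For $p\geq p_0$, the reproducing formula \eqref{rep} holds for all
$s\in H_-$, with an absolutely convergent integral, and
\begin{equation}\label{decay}
\big|\wi{P}_p(x,y)\big|\leq C_p\,e^{\varphi(y)-\varphi(x)}
\quad\text{for all }x,y\in\wi{X}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi\in F_y$. By \eqref{eval}, the linear form
$s\mapsto\langle s(y),\xi\rangle$ on $H_-$ has norm at most
$C_pe^{\varphi(y)}|\xi|$. Proposition \ref{dual} gives $k\in H_+$ with
$\norm{k}_+\leq2C_pe^{\varphi(y)}|\xi|$ which satisfies \eqref{rep} for
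all $s\in H_-$. The integral converges absolutely by the
Cauchy--Schwarz inequality. By \eqref{incl} and the characterization of
the Bergman kernel, $k=\wi{P}_p(\cdot,y)\xi$. Applying \eqref{eval} to
$k\in H_+$ gives \eqref{decay}.
\end{proof}

\section{Covering manifolds}\label{covering}

Let $\Gamma$ be an admissible group. We identify functions on $X$ and
sections of $L^p\otimes E$ with $\Gamma$-invariant functions and
sections on $\wi{X}$. The group $\Gamma$ is countable, and the fixed
points of any $g\neq1$ form a proper analytic subset, so $\Gamma$ acts
freely outside a set of measure zero. The orbifold integral over $X$ is
the integral over a measurable fundamental domain, and
\begin{equation}\label{unfold}
\int_{\wi{X}}f\,dv=\int_X\sum_{g\in\Gamma}f(g.x)\,dv_X(x)
\end{equation}
for every measurable $f$ on $\wi{X}$ which is non-negative or
integrable. We also need a form of the usual packing argument, compare
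\cite{Mil68} and \cite[Lemma 2.1]{ILMM}.

\begin{lemma}\label{orbit}
The function $x\mapsto\sum_{g\in\Gamma}e^{-b\,d(o,g.x)}$ is bounded on
$\wi{X}$.
\end{lemma}

\begin{proof}
Let $B=B(o,1)$. The number $N$ of elements $g$ with
$g.B\cap B\neq\emptyset$ is finite, and each point of $\wi{X}$ lies in
$g^{-1}.B$ for at most $N$ elements $g$. For $z\in g^{-1}.B$ we have
$d(x,z)\leq d(o,g.x)+1$. Thus, by \eqref{bishop},
\[
\Vol(B)\sum_{g\in\Gamma}e^{-b\,d(o,g.x)}
\leq e^b\sum_{g\in\Gamma}\int_{g^{-1}.B}e^{-b\,d(x,z)}\,dv(z)
\leq e^bNI\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p_0$ from Proposition \ref{dual}, so that it does not depend on
$\Gamma$, and fix $p\geq p_0$.

We first prove the convergence. For $y\in K$ and $x\in\wi{X}$,
Lemma \ref{weight} and \eqref{decay} give
\[
\big|\wi{P}_p(g.x,y)\big|\leq C\,e^{-(b+1)\,d(o,g.x)}
\leq C'\,e^{-d(g.x,y)}\,e^{-b\,d(o,g.x)}\,,
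\]
with $C,C'$ independent of $g$, $x$ and $y$. By Lemma \ref{orbit}, this
proves \eqref{tail} on $\wi{X}\times K$. Since the Bergman projection
is self-adjoint and commutes with $\Gamma$, we have
$|\wi{P}_p(g.x,y)|=|\wi{P}_p(g^{-1}.y,x)|$. As
$d(g.x,y)=d(g^{-1}.y,x)$, the estimate \eqref{tail} on $K\times\wi{X}$
follows. For each $R$, only finitely many $g$ satisfy $d(g.K,K)<R$, so
on $K\times K$ the series converges uniformly for any enumeration of
$\Gamma$.

We now identify the sum. Fix $y\in\wi{X}$ and $\xi\in F_y$, and set
\[
k=\wi{P}_p(\cdot,y)\xi\,,\qquad q(x)=\sum_{g\in\Gamma}g^{-1}.k(g.x)\,.
\]
By the first step, $q$ is a $\Gamma$-invariant holomorphic section, and
it is bounded by \eqref{tail} with $R=0$. By \eqref{unfold},
\eqref{decay} and \eqref{bishop}, we also have
$\int_X|q|\,dv_X\leq\int_{\wi{X}}|k|\,dv<+\infty$. Being bounded and
integrable, $q$ belongs to $H^0_{(2)}(X,L^p\otimes E)$.

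Let $s\in H^0_{(2)}(X,L^p\otimes E)$. Since
$e^{-2\varphi}\leq Ce^{-b\,d(o,\cdot)}$, Lemma \ref{orbit} and
\eqref{unfold} give
\[
\norm{s}_-^2=\int_X|s(x)|^2\sum_{g\in\Gamma}e^{-2\varphi(g.x)}\,dv_X(x)
<+\infty\,,
\]
so that $s\in H_-$. The invariance of $s$ gives
$\langle s(x),g^{-1}.k(g.x)\rangle=\langle s,k\rangle(g.x)$. By
Proposition \ref{kernel}, we may apply \eqref{unfold} to
$f=\langle s,k\rangle$, and we obtain
\[
\int_X\langle s,q\rangle\,dv_X
=\int_{\wi{X}}\langle s,k\rangle\,dv=\langle s(y),\xi\rangle\,.
\]
This property characterizes the Bergman kernel of $X$. Hence
$q=P_p(\pi(\cdot),\pi(y))\xi$, which is \eqref{formula}.
\end{proof}

\begin{remark}\label{unif}
The estimate \eqref{tail} says that the series of norms is bounded on
$(K\times\wi{X})\cup(\wi{X}\times K)$, and that the finite sums over
$\{g:d(g.x,y)<R\}$ converge uniformly on this set as $R\to+\infty$.
This is also the uniformity provided by the estimates
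\cite[Theorem 1.4, Lemma 2.1]{ILMM}. On this non-compact set one cannot
ask for uniform convergence along finite subsets of $\Gamma$ chosen
independently of $(x,y)$. Indeed, the term of index $g$ has norm
$|\wi{P}_p(y,y)|$ at the point $(g^{-1}.y,y)$. So the terms do not tend
to zero uniformly if $\Gamma$ is infinite and $\wi{P}_p(y,y)\neq0$ for
some $y\in K$, as happens for any lattice acting on the upper
half-plane.
\end{remark}

\begin{remark}
Quotients of infinite volume arise naturally for relative Poincar\'e
series. The proof of \cite[Theorem 4.1]{ILMM} uses \eqref{formula} both
for $\Gamma$ and for a subgroup $\Gamma_0$, and $\wi{X}/\Gamma_0$ has
infinite volume whenever $\Gamma_0$ has infinite index.
Theorem \ref{main} applies to all subgroups with the same $p_0$.
\end{remark}

\end{document}
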